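\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calX}{\mathcal X}
\newcommand{\calL}{\mathcal L}
\newcommand{\calV}{\mathcal V}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Complete families of projective structures]{Complete families of projective structures and strata of differentials}
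\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Chen says that a stratum of $k$-differentials with a pole of order at least $k$ has no complete curves. We extend it to the much larger moduli spaces of complex projective structures with cone angles $2\pi\alpha_i$ and arbitrary monodromy. These have no complete curves when $\sum(\alpha_i-1)>2g-2$, whereas for every $g\geq 4$ there are complete curves with $\sum(\alpha_i-1)=2g-6$. When the sum equals $2g-2$, a complete curve forces the $\alpha_i$ to be positive rational numbers subject to a strict inequality. This improves the bound on the order of the pole in Chen's theorem and leaves only finitely many strata for each $g$ and $k$. We also show that ramification points collide in every nonconstant complete family of linear series.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

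We work over $\bbC$. Fix $g\geq 2$ and $n,k\geq 1$, and let $\mu=(m_1,\ldots,m_n)$ be a tuple of integers with sum $k(2g-2)$. The projectivized stratum $\PP^k(\mu)\subset\MM_{g,n}$ consists of the smooth pointed curves $(C,p_1,\ldots,p_n)$ for which $\sum m_ip_i$ is the divisor of a $k$-differential.

Whether a stratum can contain a complete curve is a question that goes back to Harris \cite{Harris} for $\PP^1(2g-2)$. Chen \cite[Theorem 1.1]{Chen} proved that it cannot if some $m_i\leq -k$. For these strata he later found an ample divisor class with trivial restriction, in a study of their affineness \cite[Section 4]{ChenNV}, and Chen and Tahar \cite{ChenTahar} gave a proof by flat geometry. The unprojectivized strata never contain complete curves \cite{Gendron, ChenComplete}. For holomorphic abelian differentials, Mullane \cite{Mullane} excluded complete curves from $\PP^1(\mu)$ when $\sum m_i(m_i+2)/(m_i+1)\leq 12$, which covers $g\leq 5$. See \cite[Section 6]{ChenYu} for a survey.

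Our starting point is that Chen's theorem depends only on the projective structure underlying a differential. A \emph{projective connection} on $C$ assigns to every local coordinate $z$ a meromorphic function $R_z$, subject to the rule
$$R_z=\Big(\frac{dw}{dz}\Big)^2R_w+\{w,z\},\qquad \{w,z\}=\Big(\frac{w''}{w'}\Big)'-\frac12\Big(\frac{w''}{w'}\Big)^2.$$
The local solutions $f$ of $\{f,z\}=R_z$ are the charts of a projective structure away from the poles. Let $\alpha=(\alpha_1,\ldots,\alpha_n)$ be a tuple of nonnegative real numbers. We say that $R$ has \emph{type $\alpha$} on $(C,p_1,\ldots,p_n)$ if it is holomorphic away from the $p_i$ and
$$R_z=\frac{1-\alpha_i^2}{2z^2}+O\Big(\frac1z\Big)$$
in a coordinate centered at $p_i$. The model is the chart $f=z^{\alpha_i}$, of cone angle $2\pi\alpha_i$. Logarithmic terms are allowed when $\alpha_i$ is an integer, and there is no condition on the monodromy. Let $\RR(\alpha)$ be the moduli space of smooth pointed curves of genus $g$ with a projective connection of type $\alpha$. As a stack it is a bundle of affine spaces over $\MM_{g,n}$ modeled on $H^0(C,K_C^{2}(\sum p_i))$, so its dimension is $6g-6+2n$. Define
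$$\delta(\alpha)=2g-2-\sum_{i=1}^n(\alpha_i-1).$$
By the Gauss--Bonnet formula, negative, zero and positive values of $\delta(\alpha)$ correspond to spherical, flat and hyperbolic geometry. Here is our main result.

\begin{theorem}
\label{thm:main}
If $\delta(\alpha)<0$, then $\RR(\alpha)$ contains no complete curve. If $\delta(\alpha)=0$, the same holds unless all $\alpha_i$ are positive rational numbers and
\begin{equation}
\label{eq:range}
\sum_{i=1}^n\frac{(\alpha_i-1)^2}{\alpha_i}<4g-4.
\end{equation}
\end{theorem}

To compare this with Chen's theorem, write a $k$-differential as $h(z)dz^k$ and put $u=h'/(kh)$. Then $R_z=u'-u^2/2$ is a projective connection, and it does not change when the differential is scaled. We obtain an embedding
$$\PP^k(\mu)\hookrightarrow\RR(\alpha),\qquad \alpha_i=|m_i+k|/k.$$
An entry $m_i<-k$ makes $\delta(\alpha)$ negative. If there is no such entry, then $\delta(\alpha)=0$, and an entry $m_i=-k$ gives $\alpha_i=0$. Thus Chen's theorem is the restriction of Theorem~\ref{thm:main} to these subvarieties, which have dimension at most $2g-2+n$. In the same way Theorem~\ref{thm:main} applies to holomorphic families of flat cone surfaces \cite{Veech}, of complex affine surfaces with real cone angles \cite{ABW}, and of branched projective structures \cite{Mandelbaum}. It cannot be proved by trivializing an ample class, since $\RR(\alpha)$ is never quasi-affine (Proposition~\ref{prop:functions}).

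For the strata themselves we obtain a range that includes differentials of finite area in every genus.

\begin{corollary}
\label{cor:strata}
If $\PP^k(\mu)$ contains a complete curve, then
$$m_i>-k+k\big(\sqrt g-\sqrt{g-1}\big)^2\quad\text{for all } i,\qquad \sum_{i=1}^n\frac{m_i^2}{k(m_i+k)}<4g-4.$$
For fixed $g$ and $k$, this excludes all but finitely many $\mu$ with nonzero entries.
\end{corollary}

Complete curves do occur in the hyperbolic range. We construct them by the covering method of Kodaira \cite{Kodaira}, in the form used by Gonz\'alez-D\'iez and Harvey \cite{GDH}.

\begin{theorem}
\label{thm:exist}
If the $\alpha_i$ are positive integers and $\delta(\alpha)$ is an even number with $\delta(\alpha)\geq 2\max_i\alpha_i$, then $\RR(\alpha)$ contains a complete curve.
\end{theorem}

For instance, projective structures with $n$ distinct simple branch points, for which $\alpha=(2,\ldots,2)$, move in complete families for every even $n$ with $2\leq n\leq 2g-6$, and for no $n>2g-2$. So in each genus $g\geq4$ the bound on $\delta(\alpha)$ in Theorem~\ref{thm:main} is optimal up to an additive constant of at most $4$. In genus two we determine exactly which $\alpha$ admit complete curves (Proposition~\ref{prop:small}).

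On the borderline $\delta(\alpha)=0$, the question for $\RR(\alpha)$ leads back to the strata.

\begin{theorem}
\label{thm:flat}
Suppose $\delta(\alpha)=0$, and let $B\subset\RR(\alpha)$ be an irreducible complete curve. If one of the curves parameterized by $B$ has a simple Jacobian, then for some $k$ the image of $B$ in $\MM_{g,n}$ is a complete curve in $\PP^k(k\alpha_1-k,\ldots,k\alpha_n-k)$.
\end{theorem}

We do not decide whether complete curves exist in the remaining flat cases. These include all strata of holomorphic abelian differentials, for which we have nothing to add to \cite{Mullane}. In particular, Harris's question is not settled here.

Finally, a linear series of positive dimension determines a projective connection, and its type always satisfies $\delta(\alpha)<0$. This yields an analogue of Chen's theorem in which the zeros of one section are replaced by the ramification points of a space of sections. Base points are counted as ramification points.

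\begin{theorem}
\label{thm:series}
Let $r\geq1$. Consider a family of linear series $g^r_d$ on smooth curves of genus $g$ over an irreducible complete curve. If the number of distinct ramification points is constant, then all members of the family are isomorphic.
\end{theorem}

\section{Complete curves in the spaces of projective structures}
\label{sec:complete}

This section contains the proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:strata} and Theorem~\ref{thm:flat}. The argument in \cite{Chen} starts from the linear equivalence defined by a family of differentials. A family of projective connections gives no such equivalence. It does give one quadratic relation, and the Hodge index theorem supplies the rest.

Suppose $\RR(\alpha)$ contains a complete curve. After normalization and a finite base change, we have a smooth connected projective curve $B$, a smooth family $\pi:\calX\to B$ of genus $g$ curves, and disjoint sections $S_1,\ldots,S_n$. The fibers carry projective connections $R$ of type $\alpha$ which depend holomorphically on the point of $B$. The map $B\to\MM_{g,n}$ is nonconstant, because $\RR(\alpha)\to\MM_{g,n}$ has affine fibers. If $\pi$ is isotrivial, we make a further base change so that $\calX=B\times C$. The sections are then graphs of maps $p_i:B\to C$.

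Let $\omega$ be the relative dualizing class and $F$ the class of a fiber, and set
$$\kappa=\omega^2,\qquad \psi_i=\omega\cdot S_i=-S_i^2.$$
We begin with the standard positivity of these integers (compare \cite[Lemma 2.1]{Chen}).

\begin{lemma}
\label{lem:positive}
We have $\psi_i>0$ for all $i$. If $\pi$ is not isotrivial, then $\kappa>0$.
\end{lemma}

\begin{proof}
If $\pi$ is not isotrivial, then $\omega$ is ample by Arakelov's theorem \cite{Arakelov}. If $\calX=B\times C$, then some $p_j$ is nonconstant, hence surjective. Since the sections are disjoint, no $p_i$ can be constant. Therefore $\psi_i=(2g-2)\deg p_i>0$.
\end{proof}

The quadratic relation is the next lemma. It is an instance of the known principle that projective connections on curves correspond to connections on tautological line bundles over the moduli space, see \cite{BS, ZT, TZ}. We give a direct proof for arbitrary angles.

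\begin{lemma}
\label{lem:relation}
The real divisor class $N=\omega-\sum(\alpha_i-1)S_i$ satisfies $N^2=0$. Equivalently,
\begin{equation}
\label{eq:relation}
\kappa=\sum_{i=1}^n(\alpha_i^2-1)\psi_i.
\end{equation}
\end{lemma}

\begin{proof}
Put $a_i=\alpha_i-1$. The two statements are equivalent because $N^2=\kappa-\sum(2a_i+a_i^2)\psi_i$. We will represent $N$ by a smooth form whose square is exact.

Cover $\calX$ by charts $(z,t)$, where $t$ is a coordinate on $B$. We require that a chart meets at most one section $S_i$, and that $S_i$ is then given by $z=0$. Let $s_i=z$ in the charts that meet $S_i$ and $s_i=1$ in the others. In this proof, subscripts $z$ and $t$ denote partial derivatives, applied to the coefficients in the case of a form. On the overlap with a second chart $(\wt z,\wt t)$, put $J=\wt z_z$.

Choose in each chart a function $u$, smooth off the sections, and a smooth function $v$, such that
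\begin{equation}
\label{eq:rules}
u=J\wt u+J_z/J,\qquad d\wt z+\wt v\,d\wt t=J\,(dz+v\,dt),
\end{equation}
and such that $u-a_i/z$ and $v/z$ extend smoothly across $S_i$. The last two conditions are preserved by \eqref{eq:rules}, since $\wt z/z$ is a holomorphic unit along $S_i$. All the conditions are preserved by convex combinations. Hence $u$ and $v$ can be obtained by a partition of unity from the local choices $u=a_i/z$ (or $u=0$ away from the sections) and $v=0$.

Let $\sigma=\dbar u$, computed off the sections, and $\tau=\dbar v$. Both are smooth $(0,1)$-forms on the whole chart, and $\tau/z$ is smooth across $S_i$. By \eqref{eq:rules},
\begin{equation}
\label{eq:tensors}
\sigma=J\wt\sigma,\qquad \wt\tau\wedge d\wt t=J\,\tau\wedge dt.
\end{equation}

Consider the local $(1,0)$-forms
$$A=u\,(dz+v\,dt)+v_z\,dt.$$
Since $\wt v\,d\wt t=(Jv-\wt z_t)\,dt$ and $\partial/\partial\wt z=J^{-1}\partial/\partial z$, we find
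$$\wt A=\Big(u-\frac{J_z}{J}\Big)(dz+v\,dt)+\Big(v_z+\frac{J_z}{J}v-\frac{J_t}{J}\Big)dt=A-d\log J.$$
The forms $A-\sum a_i\,d\log s_i$ are smooth, and their differences on overlaps are
$$d\log J-\sum a_i\,d\log(s_i/\wt s_i).$$
Here $J$ and $s_i/\wt s_i$ are the transition functions of $\omega$ and $\OO(S_i)$. It follows that
$$\Theta=\dbar A=\sigma\wedge dz+(v\sigma+u\tau+\tau_z)\wedge dt$$
extends to a smooth global form, whose Dolbeault class is a nonzero constant times the class of $N$ in $H^1(\calX,\Omega^1_{\calX})$. So it suffices to show that the integral of
\begin{equation}
\label{eq:square}
\Theta\wedge\Theta=-2\,\sigma\wedge(u\tau+\tau_z)\wedge dz\wedge dt
\end{equation}
over $\calX$ vanishes.

Now we use the projective connection. By \eqref{eq:rules}, the expression $u_z-u^2/2$ obeys the same transformation rule as $R$. Hence
$$Q=R-u_z+u^2/2$$
satisfies $Q=J^2\wt Q$. The double poles along $S_i$ cancel, because $-a_i-a_i^2/2=(1-\alpha_i^2)/2$. Thus $zQ$ is smooth across $S_i$. Together with \eqref{eq:tensors} and the smoothness of $\tau/z$, this shows that
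$$\Psi_1=Q\,\tau\wedge dz\wedge dt,\qquad \Psi_2=\sigma\wedge\tau\wedge dt$$
are smooth global forms on $\calX$. Off the sections $R$ is holomorphic in $(z,t)$, so $\dbar Q=u\sigma-\sigma_z$ there. Therefore
\begin{align*}
d\Psi_1&=(u\,\sigma\wedge\tau-\sigma_z\wedge\tau)\wedge dz\wedge dt,\\
d\Psi_2&=(\sigma_z\wedge\tau+\sigma\wedge\tau_z)\wedge dz\wedge dt.
\end{align*}
Comparing with \eqref{eq:square} gives $\Theta\wedge\Theta=-2\,d(\Psi_1+\Psi_2)$ off the sections, and hence everywhere by continuity. Stokes' theorem finishes the proof.
\end{proof}

To make the inequality \eqref{eq:range} strict we must also treat isotrivial families. The obstruction below is the one behind Keel's example of a nef and big line bundle on $C\times C$ that is not semiample \cite[Section 3]{Keel}.

\begin{lemma}
\label{lem:isotrivial}
If $\pi$ is isotrivial, then $\alpha_i=1$ for all $i$.
\end{lemma}

\begin{proof}
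Suppose $c=(1-\alpha_i^2)/2\neq0$. Subtracting from $R$ a fixed holomorphic projective connection on $C$ gives a family of quadratic differentials. Let $z$ be a local coordinate on $C$ and $x=z\circ p_i$. Near $S_i$ this family has the form
$$\Big(\frac{c}{(z-x)^2}+\frac{\gamma}{z-x}+\cdots\Big)dz^2,$$
where $\gamma$ is a local holomorphic function on $B$. Let $w$ be another coordinate, with $y=w\circ p_i$ and corresponding coefficient $\wt\gamma$. From
$$\frac{dw^2}{(w-y)^2}=\Big(\frac1{(z-x)^2}+\frac{w''(x)}{w'(x)}\,\frac1{z-x}+\cdots\Big)dz^2$$
we obtain $\gamma\,dx-\wt\gamma\,dy=c\,d\log w'(x)$. Since $c\neq 0$, the Atiyah class of $p_i^*K_C$ in $H^1(B,\Omega^1_B)$ vanishes. Hence $\psi_i=\deg p_i^*K_C=0$, which contradicts Lemma~\ref{lem:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a complete curve, take $\pi:\calX\to B$ as above and consider the classes
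$$K=\omega+\sum_{i=1}^nS_i,\qquad P=F+\sum_{i=1}^n\frac{S_i}{\psi_i}.$$
Both are orthogonal to every $S_i$. Using \eqref{eq:relation}, we compute
$$K^2=\kappa+\sum\psi_i=\sum\alpha_i^2\psi_i,\qquad P^2=\sum\frac1{\psi_i}>0,\qquad K\cdot P=2g-2+n.$$
The Hodge index theorem and the Cauchy--Schwarz inequality now give
\begin{equation}
\label{eq:chain}
(2g-2+n)^2\ \geq\ \Big(\sum\alpha_i^2\psi_i\Big)\Big(\sum\frac1{\psi_i}\Big)\ \geq\ \Big(\sum\alpha_i\Big)^2.
\end{equation}
Thus $\delta(\alpha)\geq0$, which is the first claim.

Suppose $\delta(\alpha)=0$. Then both inequalities in \eqref{eq:chain} are equalities. The second equality says that $\alpha_i\psi_i=\ell$ is independent of $i$. Summing $\alpha_i=\ell/\psi_i$ over $i$ shows that
$$\ell=\frac{2g-2+n}{\sum1/\psi_i}$$
is a positive rational number, and hence so is every $\alpha_i$. Since $\sum(\alpha_i-1)=2g-2>0$, Lemma~\ref{lem:isotrivial} shows that $\pi$ is not isotrivial. By Lemma~\ref{lem:positive} and \eqref{eq:relation},
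$$0<\frac{\kappa}{\ell}=\sum\frac{\alpha_i^2-1}{\alpha_i}=\sum\Big(2(\alpha_i-1)-\frac{(\alpha_i-1)^2}{\alpha_i}\Big)=4g-4-\sum\frac{(\alpha_i-1)^2}{\alpha_i}.$$
This is \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strata}]
Apply Theorem~\ref{thm:main} to the embedding of $\PP^k(\mu)$ in $\RR(\alpha)$. It shows that all $m_i>-k$ and that \eqref{eq:range} holds for $\alpha_i=(m_i+k)/k$. This is the second inequality of the corollary. Keeping a single summand gives $\alpha_i+1/\alpha_i<4g-2$, that is,
$$\big(\sqrt g-\sqrt{g-1}\big)^2<\alpha_i<\big(\sqrt g+\sqrt{g-1}\big)^2.$$
This proves the first inequality and bounds the entries of $\mu$ on both sides. A nonzero entry contributes at least $1/(k(k+1))$ to the sum, so the number of such entries is bounded as well.
\end{proof}

\begin{remark}
For quadratic differentials, a simple pole contributes $1/2$ to the sum and a zero of order $m$ contributes at least $m/6$. Hence a stratum of quadratic differentials with at least $5g-5$ simple poles has no complete curve. We note that for the strata themselves, the weak form of the inequalities in Corollary~\ref{cor:strata} can also be deduced from the intersection numbers in \cite[Section 2]{Chen}.
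\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
We keep the notation of the proof of Theorem~\ref{thm:main}. Equality in the Hodge index theorem means that $K$ is numerically proportional to $P$, and the ratio is $K\cdot P/P^2=\ell$. Therefore $K-\ell P=N-\ell F$ is numerically trivial. Its coefficients are rational, so for a sufficiently divisible $k$ the line bundle
$$\calL=\omega^{\otimes k}\Big(-\sum k(\alpha_i-1)S_i-k\ell F\Big)$$
is defined and belongs to $\Pic^0(\calX)$.

Let $C$ be a fiber with simple Jacobian. The restriction map $\Pic^0(\calX)\to\Pic^0(C)$ is either zero or surjective. Its image has dimension half the rank of $H^1(\calX,\bbC)\to H^1(C,\bbC)$, and this rank is the same for all fibers. If the map is surjective, then all holomorphic one-forms on the fibers come from $\calX$. Since such forms are closed, the periods are locally constant, and $\pi$ is isotrivial by the Torelli theorem. We have excluded this above. Hence the restriction map is zero for every fiber. In particular $\calL$ is trivial on every fiber, as claimed.
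\end{proof}

\section{Ramification of linear series}
\label{sec:series}

We now derive Theorem~\ref{thm:series} from Theorem~\ref{thm:main}. Equip $\bbR^{r+1}$ with the standard inner product, and let
$$\rho=\Big(j-\frac r2\Big)_{0\leq j\leq r},\qquad \|\rho\|^2=\frac{r(r+1)(r+2)}{12}.$$
Take a $g^r_d$ on $C$. In a local coordinate $z$ and a local trivialization, write a basis of it as $f_0,\ldots,f_r$, with Wronskian $W$. The functions $W^{-1/(r+1)}f_j$ have Wronskian one, so they are a basis of solutions of an equation
$$y^{(r+1)}+q\,y^{(r-1)}+\cdots=0.$$
The coefficient $q$ does not depend on the basis or the trivialization. It is a classical fact that $R_z=q/\|\rho\|^2$ transforms as a projective connection, see for example \cite{DIZ}. It is holomorphic away from the zeros of $W$, which are the ramification points.

Let $b_0<\cdots<b_r$ be the vanishing sequence at a point $z=0$. Denote its mean by $\bar b$, and put $\hat b=(b_j-\bar b)_{0\leq j\leq r}$. The equation has a regular singularity there with exponents $b_j-\bar b+r/2$. In particular $q=c/z^2+O(1/z)$. By the indicial equation, $c$ is the second elementary symmetric function of the exponents minus that of $0,\ldots,r$. The two tuples have the same sum, so $c=(\|\rho\|^2-\|\hat b\|^2)/2$. Hence the entry of the type $\alpha$ of $R$ at this point is
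$$\|\hat b\|/\|\rho\|.$$

\begin{lemma}
\label{lem:plucker}
The type of the projective connection of a linear series, marked at its ramification points, satisfies $\delta(\alpha)<0$.
\end{lemma}

\begin{proof}
Put $c_s=\sum_{j>s}\rho_j=(s+1)(r-s)/2$ for $-1\leq s\leq r$. Then
$$c_{-1}=c_r=0,\qquad 2c_s-c_{s-1}-c_{s+1}=1,\qquad \sum_{s=0}^{r-1}c_s=\|\rho\|^2.$$
At the $i$-th ramification point, the Cauchy--Schwarz inequality and summation by parts give
$$(\alpha_i-1)\|\rho\|^2\geq\langle\hat b,\rho\rangle-\|\rho\|^2=\sum_{s=0}^{r-1}c_s(b_{s+1}-b_s-1).$$
Let $\beta_s$ be the sum of $b_{s+1}-b_s-1$ over all points of $C$. For $0\leq s<r$, let $d_s>0$ be the degree of the $s$-th associated curve of the map $C\to\bbP^r$, and set $d_{-1}=d_r=0$. The Pl\"ucker formulas \cite[Chapter 2, Section 4]{GH} state that
$$\beta_s=2g-2+2d_s-d_{s-1}-d_{s+1}.$$
Summing over the ramification points, we conclude that
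$$\|\rho\|^2\sum_i(\alpha_i-1)\geq\sum_{s=0}^{r-1}c_s\beta_s=(2g-2)\|\rho\|^2+\sum_{s=0}^{r-1}d_s>(2g-2)\|\rho\|^2,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
We may assume that the base $B$ is smooth. The family consists of $\pi:\calX\to B$, a line bundle $\calL$ on $\calX$, and a rank $r+1$ bundle $\calV$ on $B$ that injects fiberwise into the sections of $\calL$. The zero divisor of the Wronskian is finite and flat over $B$, and its fibers have a constant number of distinct points. So its support is \'etale over $B$, and after a base change the divisor is $\sum w_iS_i$ for disjoint sections $S_i$. Along $S_i$ each vanishing order $b_j$ is upper semicontinuous, while $\sum(b_j-j)=w_i$ is constant. Hence the vanishing sequence is constant along $S_i$.

The construction above is holomorphic in families, so it defines a map $B\to\RR(\alpha)$. By Lemma~\ref{lem:plucker} and Theorem~\ref{thm:main} this map is constant. After another base change we thus have $\calX=B\times C$ with constant sections $p_i$. On each fiber the Wronskian identifies $\calL^{r+1}\otimes K_C^{r(r+1)/2}$ with $\OO(\sum w_ip_i)$. This leaves finitely many possibilities for the restriction of $\calL$, so we may assume that $\calL$ is the pullback of a line bundle $L$ on $C$. The Wronskian then trivializes $\det\calV$. Consequently the map from $B$ to the Grassmannian of $H^0(C,L)$ has degree zero and is constant.
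\end{proof}

\section{Examples}
\label{sec:examples}

Here we construct the complete curves of Theorem~\ref{thm:exist}, settle some further cases with $\delta(\alpha)>0$, and show that $\RR(\alpha)$ is not quasi-affine.

\subsection{Covers of a genus two curve}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Fix a genus two curve $Y$ with a nonconstant map $\varphi$ to an elliptic curve $E$, and choose distinct points $e_1,\ldots,e_n\in E$. The locus
$$\{(e,y_1,\ldots,y_n)\in E\times Y^n:\ \varphi(y_i)=e+e_i\ \text{ for all } i\}$$
is finite and surjective over $E$. Let $T$ be the normalization of a component that dominates $E$. Along $T$ the points $y_i$ are nonconstant and pairwise distinct.

Put $d=\delta(\alpha)/2$. Consider connected covers $C\to Y$ of degree $d$ with a marked point $p_i$ of ramification index $\alpha_i$ over each $y_i$, and with no other ramification. By the Riemann--Hurwitz formula, $C$ has genus $g$. To see that such covers exist, choose for each $i$ an $\alpha_i$-cycle in the symmetric group on $d$ letters, which is possible as $d\geq\alpha_i$. The product of these cycles is even, because $\sum(\alpha_i-1)=2g-2-2d$. Every even permutation is a commutator in the symmetric group \cite{Ore}, so the monodromy along the first handle of $Y$ can be chosen to cancel this product. Along the second handle take a $d$-cycle and the identity. This makes the cover connected.

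The Hurwitz space of these covers is finite and surjective over the space of configurations $(y_1,\ldots,y_n)$. We therefore obtain a family of them over a finite cover $B$ of $T$. Pull back a fixed holomorphic projective connection from $Y$. Since $\{z^{\alpha_i},z\}=(1-\alpha_i^2)/(2z^2)$, the result has type $\alpha$, and we get a map $B\to\RR(\alpha)$. It is nonconstant, because $y_1$ moves, whereas a fixed curve has only finitely many nonconstant maps to $Y$ by the theorem of de Franchis.
\end{proof}

\subsection{Genus two and small angles}

The condition $\delta(\alpha)>0$ is not sufficient for the existence of a complete curve. For example, \eqref{eq:relation} requires $1,\alpha_1^2,\ldots,\alpha_n^2$ to be linearly dependent over $\bbQ$. In the following two cases we have a full answer.

\begin{proposition}
\label{prop:small}
Suppose that $g=2$, or that $\alpha_i\leq1$ for all $i$. Then $\RR(\alpha)$ contains a complete curve if and only if $\alpha=(1,\ldots,1)$.
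\end{proposition}

\begin{proof}
Theorem~\ref{thm:exist} applies to $\alpha=(1,\ldots,1)$. Conversely, consider a complete family as in Section~\ref{sec:complete}. If $g=2$, it is isotrivial because $\MM_2$ is affine. If all $\alpha_i\leq 1$, then $\kappa\leq0$ by \eqref{eq:relation}, so it is isotrivial by Lemma~\ref{lem:positive}. In both cases Lemma~\ref{lem:isotrivial} applies.
\end{proof}

\subsection{Regular functions}

\begin{proposition}
\label{prop:functions}
For every $\alpha$, the space $\RR(\alpha)$ is not quasi-affine.
\end{proposition}

\begin{proof}
The construction above for the type $(1,\ldots,1)$ uses unramified covers of $Y$. After a base change it gives a product family $\pi:B\times C\to B$ of genus $g$ with $n$ disjoint nonconstant sections. The pullback of $\RR(\alpha)$ under $B\to\MM_{g,n}$ is an affine bundle modeled on $V=\pi_*\omega^{\otimes2}(\sum S_i)$. The exact sequence
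$$0\to\OO_B^{\oplus(3g-3)}\to V\to\bigoplus_i\omega|_{S_i}\to0$$
shows that $V$ is nef of positive degree. The first step $V_1$ of its Harder--Narasimhan filtration is therefore ample.

Let $\calA_m$ be the vector bundle of polynomial functions of degree at most $m$ on the fibers of the affine bundle. It has a filtration with quotients $\Sym^jV^*$, so its dual is nef, and every homomorphism $V_1\to\calA_m$ vanishes. A regular function on $\RR(\alpha)$ gives a section of some $\calA_m$, and its derivative in the directions of $V_1$ is such a homomorphism. Hence all regular functions are constant along these directions, and they do not separate the points of $\RR(\alpha)$.
\end{proof}

\end{document}
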